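\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{problem}{Problem}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sym}{\mathbb{S}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\bb}[1]{\boldsymbol{#1}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ii}{\mathrm{i}}

\title{Distributed LQR from Local Data\\ for Every Coupling Gain and Every Initial Condition}
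\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A network of agents, each holding one sample from an unknown linear system, is to compute the linear-quadratic regulator (LQR). Malladi and Monshizadeh showed that PI-coupled Riccati equations accomplish this if the coupling gain exceeds an unspecified, plant-dependent threshold, the agents start at the origin, and the input matrix is known. We remove all three requirements. The stabilizing Riccati solution and its inverse are shown to form the only solution of three convex matrix inequalities, and a global linear error bound is established for them. This yields time-invariant distributed dynamics that converge exponentially for every positive gain and from every initial condition. With masking, their messages exclude no plant that is compatible with the result of the computation and the observer's own samples. A variant with longer messages converges on switching directed graphs. We also determine, up to an absolute constant, the worst-case gain that the original scheme needs.
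\end{abstract}

\section{Introduction}
Data-driven control designs feedback laws from measurements of a plant whose model is unavailable. For linear systems, both the design formulas and the amount of data they require are well understood \cite{DT,vW}. These results presume that one party holds all the measurements.

\textit{Motivation and Challenges.}
Malladi and Monshizadeh \cite{MM} study the opposite extreme, where every agent of a network owns a single sample. They split the unknown state matrix into local shares and let each agent integrate a Riccati differential equation built from its share, with proportional-integral (PI) coupling to its neighbors. Their main result \cite[Theorem~4]{MM} states that all agents converge to the stabilizing Riccati solution. It requires a coupling gain above a threshold $\gamma^*$, zero initial conditions, a known input matrix, exact shares, and a fixed undirected graph. The first requirement is the most serious, since $\gamma^*$ depends on the very solution that is sought.

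There is an easy way around these restrictions: identify the plant with a distributed linear solver \cite{MLM}, and let each agent solve the Riccati equation alone. However, this hands the model to every agent, which is one of the risks that motivate \cite{MM}. We ask whether the restrictions can be lifted without doing so.

\textit{Related work.}
The scheme of \cite{MM} builds on blended dynamics \cite{LS} and on the PI construction of \cite{KLS}, both of which rely on high gain. Funnel coupling \cite{LBTS} avoids prior knowledge of a sufficient gain by means of time-varying nonlinear gains. Our gain is constant and arbitrary. For model matrices that are split among agents, the Riccati equation is solved in \cite{ZCH1} through a sequence of distributed optimization problems. A finite-horizon version is treated in \cite{YZX} by nested iterations in which the agents agree on the closed-loop matrix. Closest to our method are the solvers for Riccati inequalities \cite{ZCH2} and linear matrix inequalities \cite{LDZH}, which reach some feasible point. Here the inequalities are designed so that the only feasible point is the LQR solution, and so that convergence is globally exponential.

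We borrow several ingredients. Maximality of the stabilizing solution among solutions of the Riccati inequality is classical \cite{W,LR}, and our third inequality is the coupling condition of $H_\infty$ synthesis \cite{GA}. The splitting idea is from \cite{MM}, and the linear PI estimator from \cite{FYL,WE}. Gradient flows with a common minimizer on switching digraphs are studied in \cite{SPJ}. Vanishing masks appear in \cite{Al,RK}, and pairwise cancelling masks in \cite{GKC}.

\textit{Contributions.}
First, we give a distributed algorithm that is globally exponentially convergent for every gain $\gamma>0$, with an explicit rate (Theorem~\ref{thm:main}). A variant covers switching directed graphs (Theorem~\ref{thm:dir}).

Second, we show that the algorithm tolerates all vanishing perturbations (Theorem~\ref{thm:rob}). Hence it can run at the same time as the computation of the shares, with no knowledge of the input matrix or of the network size (Corollary~\ref{cor:all}). It can also be masked so that the state matrix stays unidentifiable (Proposition~\ref{prop:priv}).

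Third, we settle the order of the threshold in \cite[Theorem~4]{MM}. In the worst case,
\[
\gamma^*\lambda_2\asymp M\sqrt{\max\{\kappa,N\}},
\]
where $N$ is the number of agents, $\lambda_2$ the algebraic connectivity, $M$ the size of the coefficients and $\kappa$ a condition number (Theorem~\ref{thm:sharp}). In particular, no gain makes the original scheme work for all plants with bounded data, so a change of algorithm is necessary.

Sections~\ref{sec:not}--\ref{sec:split} contain the notation, the problem and the shares. Section~\ref{sec:alg} presents the algorithms and Section~\ref{sec:rob} their robustness. Section~\ref{sec:gain} analyzes the scheme of \cite{MM}, and the two case studies of Section~\ref{sec:case} prove the matching lower bound. Section~\ref{sec:concl} concludes. Two lemmas are proved in the appendices.

\section{Notations and preliminaries}\label{sec:not}
Let $\Sym^n$ be the space of real symmetric $n\times n$ matrices with the semidefinite order $\preceq$, and put $\He(X)=X+X^T$. We write $\|X\|$ for the spectral norm, $|X|$ for the Frobenius norm and $\langle X,Y\rangle=\tr(X^TY)$. Norms of operators on $\Sym^n$ are induced by $|\cdot|$.

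If $X=\sum_k\xi_kv_kv_k^T$ is a spectral decomposition, let $[X]_-=\sum_k\max\{-\xi_k,0\}v_kv_k^T$. Then
\begin{equation}\label{eq:neg}
[X]_-\succeq0,\qquad X+[X]_-\succeq0,\qquad \langle[X]_-,X\rangle=-|[X]_-|^2 .
\end{equation}
The map $X\mapsto[X]_-$ is Lipschitz, and $-[X]_-$ is the gradient of $\frac12|[X]_-|^2$. Since $|[X]_-|$ is the distance from $X$ to the positive semidefinite cone,
\begin{equation}\label{eq:sand}
-H'\preceq X\preceq H\quad\Longrightarrow\quad |X|\le|H|+|H'|.
\end{equation}
For Hurwitz $F$, the inverse of $X\mapsto-\He(F^TX)$ is $X\mapsto\int_0^\infty e^{F^Tt}Xe^{Ft}dt$, which preserves order.

A bold letter denotes a family $\bb X=(X_1,\dots,X_N)$ with one matrix per agent, $N\ge2$. Its average is $\bar X$, and $\bb X^\perp=(X_i-\bar X)_i$. For families we use the \emph{averaged} inner product $\langle\bb X,\bb Y\rangle=\frac1N\sum_i\langle X_i,Y_i\rangle$ and its norm $|\bb X|$. Except in Subsection~\ref{sec:dir}, the graph is undirected and connected, with Laplacian $(L\bb X)_i=\sum_{j\in\mathcal N_i}(X_i-X_j)$. Its smallest positive eigenvalue is $\lambda_2$, and for a coupling gain $\gamma>0$ we set $g:=\gamma\lambda_2$.

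\section{Problem statement}
Consider the system $\dot x=Ax+Bu$ with $x\in\R^n$ and $u\in\R^m$. Agent $i$ holds a state $x_i$, an input $u_i$ and the corresponding rate $r_i=Ax_i+Bu_i$. The weights $Q,R\succ0$ are public. We assume throughout that $(A,B)$ is stabilizable. With $D:=BR^{-1}B^T$, the algebraic Riccati equation
\begin{equation}\label{eq:are}
A^TP+PA+Q-PDP=0
\end{equation}
has a unique positive definite solution $P^*$, and $A-DP^*$ is Hurwitz \cite{LR}. The LQR gain is $K^*=-R^{-1}B^TP^*$. We write $S^*:=(P^*)^{-1}$. For $B=0$, equation \eqref{eq:are} is the Lyapunov equation of a stable system, so the certification problem of \cite{MM} is included.

\begin{problem}\label{prob}
Find distributed dynamics by which all agents compute $(P^*,K^*)$, for every coupling gain and every initial condition, when both $A$ and $B$ are unknown.
\end{problem}

\begin{assumption}\label{asm}
With $z_i:=\col(x_i,u_i)$, the matrix $G:=\frac1N\sum_iz_iz_i^T$ is positive definite.
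\end{assumption}

This assumption is necessary (compare \cite{vW}). Indeed, suppose that $w=\col(w_x,w_u)\ne0$ is orthogonal to every $z_i$. For small $v\neq0$, the pair $(A+vw_x^T,B+vw_u^T)$ is stabilizable and explains the data. If it had the same $(P^*,K^*)$, then $B=-S^*K^{*T}R$ would give $w_u=0$. Then \eqref{eq:are} would give $\He(P^*vw_x^T)=0$, hence $w_x=0$, a contradiction.

\section{Data-based splitting scheme}\label{sec:split}
Define the shares
\begin{equation}\label{eq:shares}
[\,A_i\ \ B_i\,]:=r_iz_i^TG^{-1}.
\end{equation}
Their averages are $A$ and $B$. We normalize shares by their average, so our $A_i$ corresponds to $NA_i$ in \cite{MM}. If $B$ is known, one may replace $(z_i,r_i)$ by $(x_i,r_i-Bu_i)$, and then it suffices that the $x_i$ span $\R^n$. The shares are computed with the following standard estimator \cite{FYL,WE}.

\begin{lemma}\label{lem:pi}
Let $C_i\succeq0$ with $\bar C\succ0$, and let $h_i(t)$ be continuous and converge exponentially to $h_i$. For every $\gamma>0$, every solution of
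\begin{equation}\label{eq:est}
\dot\Lambda_i=h_i(t)-C_i\Lambda_i-\gamma(L\bb\Lambda)_i-\gamma(L\bb\Gamma)_i,\qquad \dot\Gamma_i=\gamma(L\bb\Lambda)_i
\end{equation}
satisfies $\Lambda_i(t)\to\bar C^{-1}\bar h$ exponentially.
\end{lemma}
\begin{proof} See Appendix~\ref{app:pi}. \end{proof}

The agents run two copies of \eqref{eq:est}. The first has $(C_i,h_i)=(z_iz_i^T,I)$, so that
\begin{equation}\label{eq:sharest}
[\,A_i(t)\ \ B_i(t)\,]:=r_iz_i^T\Lambda_i(t)
\end{equation}
tends to \eqref{eq:shares}. The second has $(C_i,h_i(t))=(I,B_i(t))$, and its first state, denoted by $\hat B_i(t)$, tends to $B$. Estimating $B$ discloses nothing beyond the requested output, because $(P^*,K^*)$ determines $B$.

\section{Distributed algorithms to solve the LQR problem}\label{sec:alg}
In this section $D$ is known, as in \cite{MM}, and $A_1,\dots,A_N$ are arbitrary matrices with average $A$. Section~\ref{sec:rob} returns to Problem~\ref{prob}.

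\subsection{A convex description of the Riccati solution}
For $P,S\in\Sym^n$ define
\[
\cR_i(P):=\He(A_i^TP)+Q-PDP,\qquad
\cT_i(S):=-\He(A_iS)+D-SQS,\qquad
\cC(P,S):=\begin{bmatrix}P&I\\I&S\end{bmatrix}.
\]
The averages $\cR$ and $\cT$ are the same maps with $A$ in place of $A_i$. Since $\cT(S)=-S\cR(S^{-1})S$ for invertible $S$, we have $\cR(P^*)=\cT(S^*)=0$. Both maps are concave:
\begin{equation}\label{eq:exp}
\begin{aligned}
\cR_i(P+X)&=\cR_i(P)+\cR_i'(P)X-XDX, & \cR_i'(P)X&=\He\big((A_i-DP)^TX\big),\\
\cT_i(S+X)&=\cT_i(S)+\cT_i'(S)X-XQX, & \cT_i'(S)X&=-\He\big((A_i+SQ)X\big).
\end{aligned}
\end{equation}
Put $\cL_i:=\cR_i'(P^*)$ and $\cK_i:=\cT_i'(S^*)$, with averages $\cL$ and $\cK$. By \eqref{eq:are},
\[
-(A+S^*Q)=S^*(A-DP^*)^TP^*,
\]
so this matrix is Hurwitz. Therefore both $-\cL^{-1}$ and $-\cK^{-1}$ exist and preserve order.

\begin{proposition}\label{prop:cvx}
The pair $(P^*,S^*)$ is the only solution of the convex inequalities
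\begin{equation}\label{eq:cvx}
\cR(P)\succeq0,\qquad \cT(S)\succeq0,\qquad \cC(P,S)\succeq0 .
\end{equation}
\end{proposition}
\begin{proof}
Clearly $(P^*,S^*)$ is a solution. Let $(P^*+\tilde P,S^*+\tilde S)$ be any solution. By \eqref{eq:exp}, $\cL\tilde P\succeq0$ and $\cK\tilde S\succeq0$, so $\tilde P\preceq0$ and $\tilde S\preceq0$. On the other hand,
\begin{equation}\label{eq:cong}
[\,I\ \ {-P^*}\,]\;\cC(P^*+\tilde P,S^*+\tilde S)\;[\,I\ \ {-P^*}\,]^T=\tilde P+P^*\tilde SP^*
\end{equation}
is positive semidefinite. Hence $\tilde P=\tilde S=0$.
\end{proof}

Thus the inequalities squeeze $P$ from both sides: $P^*\succeq P\succeq S^{-1}\succeq P^*$. The benefit of \eqref{eq:cvx} is that $\cR_i$ and $\cT_i$ are concave whatever $A_i$ is. No stability property of an individual share is needed, so there is nothing for a high gain to compensate.

\subsection{Convergence for every gain}
Agent $i$ stores $P_i,S_i,Y_i,Z_i\in\Sym^n$ and sends them to its neighbors. It evaluates its local violations
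\begin{subequations}\label{eq:alg}
\begin{equation}\label{eq:viol}
U_i=[\cR_i(P_i)-\gamma(L\bb Y)_i]_-,\qquad V_i=[\cT_i(S_i)-\gamma(L\bb Z)_i]_-,\qquad W_i=[\cC(P_i,S_i)]_- ,
\end{equation}
and, with $W_i^{11}$ and $W_i^{22}$ the diagonal blocks of $W_i$, integrates
\begin{equation}\label{eq:flow}
\begin{aligned}
\dot P_i&=\He\big((A_i-DP_i)U_i\big)+W_i^{11}-\gamma(L\bb P)_i, &\qquad \dot Y_i&=-U_i,\\
\dot S_i&=-\He\big(V_i(A_i+S_iQ)\big)+W_i^{22}-\gamma(L\bb S)_i, & \dot Z_i&=-V_i .
\end{aligned}
\end{equation}
\end{subequations}
The vector field is locally Lipschitz. The updates of $P_i$ and $S_i$ descend along the gradient of the squared violations, while $Y_i$ and $Z_i$ pass violations on to the neighbors.

The families $(\cR_i(P^*))_i$ and $(\cT_i(S^*))_i$ have zero average, so we can fix $\bb Y^*,\bb Z^*$ with $\gamma(L\bb Y^*)_i=\cR_i(P^*)$ and $\gamma(L\bb Z^*)_i=\cT_i(S^*)$. With a tilde denoting the deviation from the starred value, let
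\[
\cV:=\tfrac12\Big(|\tilde{\bb P}|^2+|\tilde{\bb S}|^2+\gamma\langle\tilde{\bb Y},L\tilde{\bb Y}\rangle+\gamma\langle\tilde{\bb Z},L\tilde{\bb Z}\rangle\Big).
\]
The following constants enter the analysis but not the algorithm:
\begin{gather*}
\ell:=\max_i\max\{\|\cL_i\|,\|\cK_i\|\},\qquad \omega:=\max\{\|\cL^{-1}\|,\|\cK^{-1}\|\},\qquad c:=\max\{\|P^*\|,\|S^*\|\},\\
b:=3c^2\Big(1+\omega+\frac{\omega\ell}{\sqrt g}\Big),\qquad \alpha:=\frac{1}{b^2(1+9N\ell^2/g)} .
\end{gather*}

\begin{theorem}\label{thm:main}
For every $\gamma>0$ and every initial condition, the solution of \eqref{eq:alg} exists on $[0,\infty)$ and satisfies
\[
\cV(t)\le e^{-\alpha t}\,\cV(0).
\]
In particular, $P_i(t)\to P^*$ exponentially for all $i$, at a rate that does not depend on the initial condition.
\end{theorem}

The proof rests on a quantitative network version of Proposition~\ref{prop:cvx}. Although \eqref{eq:cvx} has no strictly feasible point, the error is globally bounded by a constant times the violation.

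\begin{lemma}\label{lem:eb}
Let $\tilde{\bb P},\tilde{\bb S},\bb\Xi,\bb\Upsilon,\bb U,\bb V,\bb W$ be families of symmetric matrices with $\bar\Xi=\bar\Upsilon=0$ such that, for all $i$,
\begin{equation}\label{eq:lin}
\cL_i\tilde P_i+\Xi_i+U_i\succeq0,\qquad \cK_i\tilde S_i+\Upsilon_i+V_i\succeq0,\qquad \cC(P^*+\tilde P_i,S^*+\tilde S_i)+W_i\succeq0 .
\end{equation}
If each of $|\bb U|$, $|\bb V|$, $|\bb W|$, $\sqrt g\,|\tilde{\bb P}^\perp|$ and $\sqrt g\,|\tilde{\bb S}^\perp|$ is at most $\delta$, then
\[
|\tilde{\bb P}|,\ |\tilde{\bb S}|\le b\delta,\qquad |\bb\Xi|,\ |\bb\Upsilon|\le3\sqrt N\,\ell b\delta .
\]
\end{lemma}
\begin{proof} See Appendix~\ref{app:eb}. \end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\bb\Xi:=-\gamma L\tilde{\bb Y}$ and $\bb\Upsilon:=-\gamma L\tilde{\bb Z}$, which have zero average. Then $U_i=[F_i]_-$, where $F_i:=\cR_i(P_i)-\cR_i(P^*)+\Xi_i$. Applying \eqref{eq:exp} once at $P_i$ and once at $P^*$ gives
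\begin{equation}\label{eq:two}
\cR_i'(P_i)\tilde P_i+\Xi_i\ \preceq\ F_i\ \preceq\ \cL_i\tilde P_i+\Xi_i .
\end{equation}
The same inequalities hold for $(\cT_i,S_i,\Upsilon_i,\cK_i)$.

\emph{Dissipation.} Differentiating $\cV$ along \eqref{eq:flow} yields
\begin{align*}
\dot\cV={}&\frac1N\sum_i\Big(\langle U_i,\cR_i'(P_i)\tilde P_i+\Xi_i\rangle+\langle V_i,\cT_i'(S_i)\tilde S_i+\Upsilon_i\rangle+\langle W_i,\cC(P_i,S_i)-\cC(P^*,S^*)\rangle\Big)\\
&-\gamma\langle\bb P,L\bb P\rangle-\gamma\langle\bb S,L\bb S\rangle .
\end{align*}
By \eqref{eq:neg} and the left inequality in \eqref{eq:two}, the first term in the sum is at most $\langle U_i,F_i\rangle=-|U_i|^2$. Likewise the second is at most $-|V_i|^2$. The third is at most $-|W_i|^2$, since $\cC(P^*,S^*)\succeq0$. Hence
\[
\dot\cV\le-\cD,\qquad \cD:=|\bb U|^2+|\bb V|^2+|\bb W|^2+g|\bb P^\perp|^2+g|\bb S^\perp|^2 .
\]

\emph{Error bound.} By \eqref{eq:neg} and the right inequality in \eqref{eq:two}, conditions \eqref{eq:lin} hold, and Lemma~\ref{lem:eb} applies with $\delta=\sqrt{\cD}$. Moreover, $\gamma\langle\tilde{\bb Y},L\tilde{\bb Y}\rangle\le|\bb\Xi|^2/g$, and similarly for $\tilde{\bb Z}$. Therefore
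\begin{equation}\label{eq:eb}
\cV\le b^2\delta^2+9N\ell^2b^2\delta^2/g=\delta^2/\alpha ,
\end{equation}
and $\dot\cV\le-\alpha\cV$. Finally, a bound on $\cV$ bounds $\bb P,\bb S,L\bb Y,L\bb Z$, and thus the right-hand side of \eqref{eq:flow}. So the solution cannot escape in finite time.
\end{proof}

\subsection{Switching directed graphs}\label{sec:dir}
Now let agent $i$ receive from agent $j$ with a piecewise continuous weight $a_{ij}(t)\in[0,a^*]$. Assume that there are $T,a_*>0$ such that, for every $t\ge0$, the pairs $(i,j)$ with $\int_t^{t+T}a_{ij}\ge a_*$ form a strongly connected digraph. No balance condition is imposed.

Let $\mathcal W$ be the Euclidean space of tuples $w=(P,S,\bb Y,\bb Z)$ of symmetric matrices with $\bar Y=\bar Z=0$. Agent $i$ can evaluate the function
\[
f_i(w):=\tfrac12\Big(|[\cR_i(P)-Y_i]_-|^2+|[\cT_i(S)-Z_i]_-|^2+|[\cC(P,S)]_-|^2\Big)
\]
on $\mathcal W$. It keeps its own copy $w_i\in\mathcal W$ of the whole tuple and runs the gradient-consensus flow (see \cite{SPJ})
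\begin{equation}\label{eq:dir}
\dot w_i=-\nabla f_i(w_i)+\gamma\sum_ja_{ij}(t)(w_j-w_i).
\end{equation}
Set $w^*:=\big(P^*,S^*,(\cR_i(P^*))_i,(\cT_i(S^*))_i\big)\in\mathcal W$.

\begin{theorem}\label{thm:dir}
For every $\gamma>0$ and every initial condition, the solution of \eqref{eq:dir} satisfies $w_i(t)\to w^*$ exponentially for all $i$.
\end{theorem}
\begin{proof}
The two inequalities in \eqref{eq:two} apply with $\Xi_i=\cR_i(P^*)-Y_i$, and likewise for $S$. The left one gives $\langle\nabla f_i(w),w-w^*\rangle\ge2f_i(w)$. The right one, with Lemma~\ref{lem:eb} for constant families $\tilde{\bb P},\tilde{\bb S}$ and $g=1$, gives
\begin{equation}\label{eq:ebdir}
|w-w^*|\le C\max_i\sqrt{f_i(w)}\qquad(w\in\mathcal W).
\end{equation}
Here and below, $C$ denotes constants independent of time. The squared errors $v_i:=|w_i-w^*|^2$ thus obey
\[
\dot v_i\le\gamma\sum_ja_{ij}(v_j-v_i)-\delta_i,\qquad \delta_i:=4f_i(w_i)+\gamma\sum_ja_{ij}|w_i-w_j|^2 .
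\]
So $\nu(t):=\max_iv_i(t)$ is nonincreasing, and the solution stays in a ball. On this ball $\sqrt{f_i}$ is Lipschitz and $|\nabla f_i|\le C\sqrt{f_i}$.

The transition matrix $\Psi(t,s)$ of $\dot v_i=\gamma\sum_ja_{ij}(v_j-v_i)$ is row stochastic, with
\[
\Psi_{ii}(t,s)\ge e^{-\gamma Na^*(t-s)},\qquad \Psi_{ij}(t+T,t)\ge\gamma e^{-\gamma Na^*T}\int_t^{t+T}a_{ij}\quad(i\neq j).
\]
A product of $N-1$ nonnegative matrices with positive diagonals and strongly connected graphs is positive. Hence there is $\beta>0$, independent of $t$, with $\Psi_{ij}(t+NT,s)\ge\beta$ for all $i,j$ and $s\in[t,t+T]$. Variation of constants gives
\[
\nu(t+NT)\le\nu(t)-\beta\sigma^2,\qquad \sigma^2:=\int_t^{t+T}\sum_i\delta_i .
\]
By \eqref{eq:dir} and the Cauchy--Schwarz inequality, each $w_i$ moves by at most $C\sigma$ during $[t,t+T]$. For each edge $(i,j)$ of the digraph of this interval, $|w_i-w_j|\le C\sigma$ at some time in the interval. For each $i$, also $\sqrt{f_i(w_i)}\le C\sigma$ at some time in it. By connectivity, $|w_i(t)-w_j(t)|\le C\sigma$ for all $i,j$, and thus $\sqrt{f_i(w_j(t))}\le C\sigma$ for all $i,j$. Now \eqref{eq:ebdir} gives $\nu(t)\le C\sigma^2$. Hence $\nu$ contracts by a fixed factor over each interval of length $NT$.
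\end{proof}

The price of this generality is that the messages grow linearly with $N$ and the rate obtained depends on the initial error. We take the shares as given here, and we make no privacy claim for \eqref{eq:dir}.

\section{Robustness}\label{sec:rob}
\subsection{Inexact shares and unknown input matrix}
Suppose that agent $i$ runs \eqref{eq:alg} with continuous matrices $A_i(t)$ and $D_i(t)\succeq0$ in place of $A_i$ and $D$. Suppose also that a continuous disturbance $d_i(t)\in(\Sym^n)^4$ is added to the four equations in \eqref{eq:flow}. Let
\[
\eta(t):=\max_i\big(|A_i(t)-A_i|+|D_i(t)-D|+|d_i(t)|\big).
\]

\begin{theorem}\label{thm:rob}
For every $\gamma>0$ there is a constant $C$, independent of the perturbations and of the initial condition, such that every solution exists on $[0,\infty)$ and satisfies
\begin{equation}\label{eq:rob}
\dot\cV\le-\tfrac{\alpha}{8}\cV+C\eta^2(1+\cV).
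\end{equation}
Consequently, if $\eta(t)\to0$, then $P_i(t)\to P^*$. If $\eta$ decays exponentially, so does $\cV$.
\end{theorem}
\begin{proof}
Mark the perturbed maps with a hat. Now $U_i=[\hat F_i+e_i]_-$, where
\[
\hat F_i:=\hat\cR_i(P_i)-\hat\cR_i(P^*)+\Xi_i,\qquad e_i:=\hat\cR_i(P^*)-\cR_i(P^*)=O(\eta).
\]
Since $D_i(t)\succeq0$, \eqref{eq:two} holds for $\hat F_i$ with the perturbed derivatives $\hat\cR_i'(P_i)$ and $\hat\cR_i'(P^*)=\cL_i+O(\eta)$. The same is true for $\cT_i$. The dissipation step therefore gives
\[
\dot\cV\le-\cD+C_1\eta\big(\sqrt\cD+\sqrt\cV\big)\le-\tfrac12\cD+\tfrac\alpha8\cV+C_2\eta^2 .
\]
Conditions \eqref{eq:lin} hold with $U_i+e_i+(\hat\cR_i'(P^*)-\cL_i)\tilde P_i$ in place of $U_i$, and with the analogous change in $V_i$. So \eqref{eq:eb} holds with $\delta=\sqrt\cD+C_3\eta(1+\sqrt\cV)$, which gives
\[
\alpha\cV\le2\cD+4C_3^2\eta^2(1+\cV).
\]
Eliminating $\cD$ yields \eqref{eq:rob}. This inequality is linear in $\cV$, so $\cV$ is bounded on bounded intervals and the solution is global. If $\eta\to0$, then eventually $\dot\cV\le-\frac{\alpha}{16}\cV+C\eta^2$, which proves the last two claims.
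\end{proof}

Together with Lemma~\ref{lem:pi}, this solves Problem~\ref{prob}.

\begin{corollary}\label{cor:all}
Under Assumption~\ref{asm}, let the agents simultaneously run the two estimators of Section~\ref{sec:split} and the dynamics \eqref{eq:alg}, with $A_i(t)$ from \eqref{eq:sharest} and $D_i(t)=\hat B_iR^{-1}\hat B_i^T$. For every $\gamma>0$ and every initial condition,
\[
P_i(t)\to P^*,\qquad -R^{-1}\hat B_i(t)^TP_i(t)\to K^*
\]
exponentially. Agent $i$ uses only $Q$, $R$, $\gamma$, its own sample and its neighbors' messages.
\end{corollary}

\begin{remark}
If the rates $r_i$ are noisy, the average of \eqref{eq:shares} is the least-squares estimate of $[\,A\ \ B\,]$. Whenever that estimate is stabilizable, Corollary~\ref{cor:all} holds with its certainty-equivalence regulator as the limit.
\end{remark}

\subsection{Masked signals}
Robustness can be used to conceal the model. Let each pair of neighbors privately agree on matrices $\Delta_{ij}=-\Delta_{ji}$, and let agent $i$ add $\sum_{j\in\mathcal N_i}\Delta_{ij}$ to \eqref{eq:sharest}. This leaves the averages of the shares unchanged. Let agent $i$ also add private, continuous, exponentially decaying signals to \eqref{eq:flow} and to its equation for $\hat B_i$. By Lemma~\ref{lem:pi} and Theorem~\ref{thm:rob}, Corollary~\ref{cor:all} remains valid for all such masks.

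Consider a possibly empty coalition $\mathcal O$ of agents that follow the algorithm. Its \emph{view} consists of its members' samples and masks, and of the state trajectories of \emph{all} agents.

\begin{proposition}\label{prop:priv}
Assume that the agents outside $\mathcal O$ induce a nonempty connected subgraph. Let $(A',B')$ be any stabilizable pair that has the same $(P^*,K^*)$ as $(A,B)$ and explains the samples of $\mathcal O$. Then the view of $\mathcal O$ is reproduced exactly by the data $(x_i,u_i,A'x_i+B'u_i)$ and some choice of the masks unknown to $\mathcal O$.
\end{proposition}
\begin{proof}
Equality of $(P^*,K^*)$ gives $B'=B$ and $A'=A+\Omega$ with $\He(P^*\Omega)=0$. Then $\He(\Omega S^*)=0$ as well. The new data do not affect the first estimator. They change the limit \eqref{eq:shares} by $\Omega x_iz_i^TG^{-1}$. These changes vanish on $\mathcal O$ and sum to $N[\,\Omega\ \ 0\,]$.

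Let $N'$ be the number of agents outside $\mathcal O$. As they are connected, we can alter the $\Delta_{ij}$ along a spanning tree of their subgraph so that each of their masked shares changes, in the limit, by exactly $(N/N')[\,\Omega\ \ 0\,]$. This leaves the limits of $B_i(t)$ unchanged, and also $\cR_i(P^*)$ and $\cT_i(S^*)$.

Along the original trajectory, both the old and the new violations $U_i,V_i$ therefore decay exponentially. So the old and new right-hand sides of each agent outside $\mathcal O$ differ by an exponentially decaying signal. Absorb this difference into that agent's private signals. The original trajectory then solves the new equations.
\end{proof}

No algorithm that returns $(P^*,K^*)$ can leave a larger set of candidate plants. If the states held by $\mathcal O$ span a subspace of dimension at most $n-2$, this set is unbounded: take $A'=A+S^*\Omega_0$ with $\Omega_0$ skew-symmetric and zero on that subspace. The guarantee is deterministic rather than statistical, and it does not protect the vectors $z_i$.

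\section{The critical gain of the PI-coupled Riccati equations}\label{sec:gain}
In our notation, the algorithm of \cite[Theorem~4]{MM} is
\begin{equation}\label{eq:mm}
\dot P_i=\cR_i(P_i)-\gamma(L\bb P)_i-\gamma(L\bb Y)_i,\qquad \dot Y_i=\gamma(L\bb P)_i,\qquad P_i(0)=Y_i(0)=0 .
\end{equation}
Following \cite[Lemma~4]{MM}, we measure errors relative to $P^*$. Put $\Phi:=(P^*)^{1/2}$. For $M>0$ and $\kappa\ge1$, an instance is of \emph{class} $(M,\kappa)$ if, with $\mu:=M/\kappa$,
\[
\frac1N\sum_i|\Phi A_i\Phi^{-1}|^2\le M^2,\qquad \|\Phi D\Phi\|\le M,\qquad \mu I\preceq\Phi^{-1}Q\Phi^{-1}\preceq MI .
\]
Every instance belongs to some class. The number $\mu$ is the decay rate that \cite[Lemma~4]{MM} guarantees for the centralized Riccati equation.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item[(i)] For every instance of class $(M,\kappa)$ and every connected graph, if
\[
\gamma\lambda_2\ge40M\sqrt{\max\{\kappa,N\}},
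\]
then the solution of \eqref{eq:mm} satisfies $\|\Phi^{-1}(P_i(t)-P^*)\Phi^{-1}\|\le1.05\,e^{-\mu t/2}$ for all $i$ and $t\ge0$.
\item[(ii)] There is an absolute constant $\kappa_0$ with the following property. Whenever $N\ge3$ and $\max\{\kappa,N\}\ge\kappa_0$, there are an instance of class $(M,\kappa)$ on the complete graph, with rank-one shares admissible in \cite{MM}, and a gain with
\[
\gamma\lambda_2\ge\tfrac1{12}M\sqrt{\max\{\kappa,N\}}
\]
for which the solution of \eqref{eq:mm} is unbounded.
\end{enumerate}
\end{theorem}

The square root in $\kappa$ is due to the integral action, which makes the disagreement of order $g^{-2}$ rather than $g^{-1}$. Part (ii) is proved in Section~\ref{sec:case}.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(i)]
The congruence $(P_i,Y_i)\mapsto(\Phi^{-1}P_i\Phi^{-1},\Phi^{-1}Y_i\Phi^{-1})$ preserves the form of \eqref{eq:mm}, so we may assume $P^*=I$. Then $\|A\|,\|D\|,\|Q\|\le M$ and $\|A_i\|\le\sqrt NM$. By \eqref{eq:are}, $\He(A-D)=-Q-D$.

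Let $X:=\bar P-I$, $\bb E:=\bb P^\perp$ and $\rho(t):=e^{-\mu t/2}$. Averaging \eqref{eq:mm} gives
\begin{equation}\label{eq:X}
\dot X=\He\big((A-D)^TX\big)-XDX+\Delta,\qquad \Delta:=\frac1N\sum_i\big(\He(A_i^TE_i)-E_iDE_i\big),
\end{equation}
and $\|\Delta\|\le M(2+|\bb E|)|\bb E|$. Differentiating \eqref{eq:mm} and removing the average gives
\begin{equation}\label{eq:E}
\ddot{\bb E}+\gamma L\dot{\bb E}+\gamma^2L^2\bb E=\bb F^\perp,\qquad \bb E(0)=\dot{\bb E}(0)=0,
\end{equation}
where
\[
F_i:=\He\big((A_i-DE_i)^T\dot X+(A_i-D\bar P-DE_i)^T\dot E_i\big).
\]
We have dropped from $F_i$ the term $-\He(\bar PD\dot X)$, which does not depend on $i$. Since $\|E_i\|\le\sqrt N|\bb E|$,
\begin{equation}\label{eq:F}
|\bb F|\le2M(1+|\bb E|)\|\dot X\|+2M\big(\sqrt N(1+|\bb E|)+\|\bar P\|\big)|\dot{\bb E}| .
\end{equation}
At $t=0$ we have $\dot X=Q$, so $|\bb F(0)|\le2M^2$. Suppose that $|\bb F|\le24M^2\rho$ on an interval $[0,t_1]$. We show that the inequality is then strict there.

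\emph{Disagreement.} For an eigenvalue $\lambda\ge g$ of $\gamma L$, the impulse response of \eqref{eq:E} is
\[
k(t)=\frac{2}{\sqrt3\,\lambda}e^{-\lambda t/2}\sin\frac{\sqrt3\lambda t}{2}.
\]
Both $g|k(t)|$ and $|\dot k(t)|$ are at most $\frac2{\sqrt3}e^{-gt/2}$. As $g\ge40\mu$, the convolution of this bound with $\rho$ is at most $3\rho/g$. Hence, on $[0,t_1]$,
\begin{equation}\label{eq:Eb}
|\bb E|\le\frac{72M^2}{g^2}\rho\le\frac{0.045\,\rho}{\max\{\kappa,N\}},\qquad
|\dot{\bb E}|\le\frac{72M^2}{g}\rho\le\frac{1.8M\rho}{\sqrt N}.
\end{equation}
In particular, $\|\Delta\|\le0.1\mu\rho$.

\emph{Average.} We have $\|X(0)\|=\rho(0)$. Consider any time at which $\|X\|=\rho$, and any unit eigenvector $v$ of $X$ with eigenvalue $\xi=\pm\rho$. Since $1+\xi\ge0$, \eqref{eq:X} gives
\[
\operatorname{sign}(\xi)\,v^T\dot Xv=-\rho\,v^TQv-\rho(1+\xi)v^TDv+\operatorname{sign}(\xi)\,v^T\Delta v\le-0.9\mu\rho<\dot\rho .
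\]
The right derivative of $\|X\|$ is the maximum of the left-hand side over such eigenvectors. So $\|X\|$ cannot cross $\rho$, and $\|X\|\le\rho$ on $[0,t_1]$. It follows that $\|\bar P\|\le2$ and, by \eqref{eq:X}, that $\|\dot X\|\le6M\rho$.

\emph{Conclusion.} Substituting these bounds and \eqref{eq:Eb} in \eqref{eq:F} yields
\[
|\bb F|\le(2\cdot1.045\cdot6+2\cdot3.045\cdot1.8)M^2\rho<23.6M^2\rho .
\]
By continuity, the estimates hold on the whole interval of existence. They bound $\bb P$ and $\dot{\bb Y}$, so this interval is $[0,\infty)$. Finally, $\|P_i-I\|\le\|X\|+\sqrt N|\bb E|\le1.05\rho$.
\end{proof}

\section{Case studies}\label{sec:case}
We prove Theorem~\ref{thm:sharp}(ii) with two examples. Both have $B=0$, so they also apply to the PI-coupled Lyapunov equations of \cite[Theorem~2]{MM}. Multiplying $A_i$, $Q$ and $\gamma$ by a common factor only rescales time, so one value of $M$ suffices in each case.

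Take the complete graph, for which $\gamma L\bb X=g\bb X^\perp$. Divide the agents into two groups, with proportions $p$ and $q=1-p$ and with shares $A_{(1)}$ and $A_{(2)}$. Let $\cL_{(k)}X=\He(A_{(k)}^TX)$, $\cH:=\cL_{(1)}-\cL_{(2)}$ and $\cL^\circ:=q\cL_{(1)}+p\cL_{(2)}$. Agents in the same group have identical trajectories. If $e$ and $y$ are the differences of $P_i$ and $Y_i$ between the groups, then \eqref{eq:mm} becomes
\[
\dot{\bar P}=\cL\bar P+pq\,\cH e+Q,\qquad \dot e=\cH\bar P+(\cL^\circ-g)e-gy,\qquad \dot y=ge .
\]
The Laplace transforms $\hat P$ of $\bar P$ and $\hat e$ of $e$ are rational and satisfy
\begin{equation}\label{eq:lap}
\big(s-\cL-pq\,s\,\cH\pi(s)^{-1}\cH\big)\hat P=Q/s,\qquad \hat e=s\,\pi(s)^{-1}\cH\hat P,
\end{equation}
where $\pi(s):=s^2+(g-\cL^\circ)s+g^2$. A pole in the open right half-plane implies that the solution is unbounded.

\subsection{One dominant share: the case $N\ge\kappa$}
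Let $n=1$, $A=-1$ and $Q=2$, so that $P^*=1$. Take
\[
p=1/N,\qquad A_{(1)}=-1+\sqrt{N-1},\qquad A_{(2)}=-1-1/\sqrt{N-1}.
\]
These shares arise in \cite{MM} from $x_i=1$ and the right inverse with entries $-A_i/N$. They have mean $-1$ and variance $1$, so the instance is of class $(2,\kappa)$ for every $\kappa\ge1$. Here $pq\cH^2=4$ and $\cL^\circ=-2+2(N-2)/\sqrt{N-1}$, and \eqref{eq:lap} gives
\[
\hat e(s)=\frac{2\cH}{(s+2)\pi(s)-4s}.
\]
The sum of the three poles is $2(N-2)/\sqrt{N-1}-4-g$. It is positive for $N\ge16$ and $g=\sqrt N/2=M\sqrt N/4$. So one pole has positive real part.

\subsection{A lightly damped oscillator: the case $\kappa>N$}
Put $g=\sqrt{\kappa/8}$, $\epsilon=g^{-2}$ and
\[
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad A=J-\epsilon I,\qquad Q=\begin{bmatrix}3&0\\0&1\end{bmatrix},\qquad \Pi=\begin{bmatrix}1&1\\0&0\end{bmatrix}.
\]
Let $\lfloor N/3\rfloor$ agents hold the state $\col(1,0)$ and the others $\col(-1,1)$. Then $p\in[1/5,1/3]$, and the minimum-norm shares $Ax_ix_i^T(\frac1N\sum_jx_jx_j^T)^{-1}$ are
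\[
A_{(1)}=A\Pi/p,\qquad A_{(2)}=A(I-\Pi)/q .
\]
All estimates below are for $g\to\infty$ and are uniform in $p$, hence in $N$.

We have $\cL=\cL_0-2\epsilon$, where $\cL_0X=\He(J^TX)$ is skew-adjoint on $\Sym^2$, has eigenvalues $0,\pm2\ii$, and annihilates $I$. It follows that $\epsilon P^*=I+O(\epsilon)$. The mean square of $|\Phi A_i\Phi^{-1}|$ tends to $2/(pq)\le12.5$, and $\Phi^{-1}Q\Phi^{-1}=\epsilon Q+O(\epsilon^2)$. Since $4/\kappa=\epsilon/2$, the instance is of class $(4,\kappa)$ for large $\kappa$. Moreover, $g\ge\sqrt\kappa/3=M\sqrt\kappa/12$.

Complexify $\Sym^2$, with the inner product $\langle X,Y\rangle=\tr(X^{\mathsf H}Y)$, where $\mathsf H$ denotes the conjugate transpose. Let $v=\col(1,-\ii)/\sqrt2$ and $\zeta=vv^T$. Then $|\zeta|=1$, $\cL_0\zeta=2\ii\zeta$ and $\langle\zeta,Q\rangle=1$. Also $\cH=\cH_0+O(\epsilon)$, where $\cH_0X=H^TX+XH$ and
\[
H=\begin{bmatrix}0&-1/q\\-1/p&-1/(pq)\end{bmatrix},\qquad a:=v^{\mathsf H}H^Tv=\frac{-1+\ii(q-p)}{2pq}.
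\]
Direct expansion gives $\chi:=\langle\zeta,\cH_0^2\zeta\rangle=2v^{\mathsf H}(H^T)^2v+2a^2$. Using $H^2=(\tr H)H-(\det H)I$ and $\tr H=2\operatorname{Re}a$, we obtain $\operatorname{Im}\chi=4\operatorname{Im}(a^2)$. Thus
\begin{equation}\label{eq:im}
pq\operatorname{Im}\chi=-2\Big(\frac1p-\frac1q\Big)\le-3 .
\end{equation}

On the disc $|s-2\ii|\le1$, the operator on the left of \eqref{eq:lap} is analytic and equals
\[
s-\cL_0+2\epsilon-pq\,\epsilon s\,\cH_0^2+O(g^{-3}).
\]
Split it according to $\mathbb C\zeta\oplus\zeta^\perp$. The off-diagonal blocks are $O(\epsilon)$, and the block on $\zeta^\perp$ has a uniformly bounded inverse. The Schur complement formula gives
\[
\langle\zeta,\hat P(s)\rangle=\frac{1+O(\epsilon)}{s\,\tau(s)},\qquad \tau(s)=s-2\ii+2\epsilon-pq\,\epsilon\chi s+O(g^{-3}),
\]
with $\tau$ analytic on the disc. By Rouch\'e's theorem, $\tau$ has a zero $s_0$ there. The formula for $\tau$ shows first that $s_0=2\ii+O(\epsilon)$, and then that
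\[
s_0=2\ii-2\epsilon+2\ii\,pq\,\epsilon\chi+O(g^{-3}).
\]
By \eqref{eq:im}, $\operatorname{Re}s_0\ge4g^{-2}-O(g^{-3})>0$ for large $g$. The numerator does not vanish, so $s_0$ is a pole of $\hat P$. This completes the proof of Theorem~\ref{thm:sharp}. \hfill$\square$

\medskip
In the second example, $Q$ is fixed, the data and shares are bounded, and one may take $N=3$. Yet every sufficiently large gain fails in \eqref{eq:mm} for some $\epsilon$. By Theorem~\ref{thm:main}, the dynamics \eqref{eq:alg} converge on all these instances for every gain.

\section{Conclusions}\label{sec:concl}
Computing the LQR from single local samples needs no high gain, no special initialization and no knowledge of the input matrix, and it need not disclose the state matrix. The reason is that the Riccati solution is the only point of a convex system with a global linear error bound. For the PI-coupled Riccati equations of \cite{MM}, high gain is unavoidable, and we have found its worst-case order.

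The new dynamics \eqref{eq:alg} exchange four symmetric matrices instead of two and require local eigendecompositions. We do not claim that the rate $\alpha$ is optimal, and \eqref{eq:mm} may well be faster once its gain is large enough. We have not obtained a version for switching digraphs whose message size is independent of $N$.

\appendix
\section{Distributed share computation: proof of Lemma~\ref{lem:pi}}\label{app:pi}
The average $\bar\Gamma$ is constant and does not enter the dynamics, so we consider the state $(\bb\Lambda,\bb\Gamma^\perp)$. For the limiting inputs there is an equilibrium with $\Lambda_i=\bar C^{-1}\bar h$, because the family $(h_i-C_i\bar C^{-1}\bar h)_i$ has zero average. Along the homogeneous system,
\[
\frac12\frac{d}{dt}\big(|\bb\Lambda|^2+|\bb\Gamma^\perp|^2\big)=-\frac1N\sum_i\langle\Lambda_i,C_i\Lambda_i\rangle-\gamma\langle\bb\Lambda,L\bb\Lambda\rangle .
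\]
Since $\bar C\succ0$, the right-hand side vanishes only if $\bb\Lambda=0$. If $\bb\Lambda\equiv0$, then $\bb\Gamma^\perp=0$. By LaSalle's principle the linear system is asymptotically stable, hence exponentially stable. An exponentially decaying input error therefore produces an exponentially decaying state error. \hfill$\square$

\section{The error bound: proof of Lemma~\ref{lem:eb}}\label{app:eb}
Let $X$ and $X'$ be the averages of $\tilde{\bb P}$ and $\tilde{\bb S}$. Put $\theta:=1+\ell/\sqrt g$, so that $b=3c^2(1+\omega\theta)$. Note that $c\ge1$ and $\omega\ell\ge1$.

Averaging the first inequality in \eqref{eq:lin} gives
\[
\cL X+E\succeq0,\qquad E:=\bar U+\frac1N\sum_i\cL_i(\tilde P_i-X),\qquad |E|\le\theta\delta .
\]
Applying $-\cL^{-1}$, we get $X\preceq H_1:=-\cL^{-1}E$, with $|H_1|\le\omega\theta\delta$. In the same way, the second inequality gives $X'\preceq H_2$ for some $H_2$ with $|H_2|\le\omega\theta\delta$.

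Next, average the third inequality and apply the congruence \eqref{eq:cong}. Since $\|[\,I\ \ {-P^*}\,]\|^2\le2c^2$, we obtain $X+P^*X'P^*+H_3\succeq0$ with $|H_3|\le2c^2\delta$. Thus
\[
-P^*H_2P^*-H_3\preceq X\preceq H_1,
\]
and \eqref{eq:sand} yields $|X|\le2c^2(1+\omega\theta)\delta$. Adding $|\tilde{\bb P}^\perp|\le\delta/\sqrt g\le\omega\theta\delta$ gives $|\tilde{\bb P}|\le b\delta$. The congruence with $[\,-S^*\ \ I\,]$ produces $X'+S^*XS^*$ instead, and the same argument gives $|\tilde{\bb S}|\le b\delta$.

It remains to bound $\bb\Xi$. The matrices $\Sigma_i:=\cL_i\tilde P_i+\Xi_i+U_i$ are positive semidefinite, so $\langle\Sigma_i,\Sigma_j\rangle\ge0$ and $|\bb\Sigma|\le\sqrt N|\bar\Sigma|$. Since $\bar\Xi=0$, we have $|\bar\Sigma|\le(\ell b+1)\delta$. Using $\ell b\ge3$,
\[
|\bb\Xi|\le|\bb\Sigma|+(\ell b+1)\delta\le(\sqrt N+1)(\ell b+1)\delta\le3\sqrt N\,\ell b\delta .
\]
The bound on $\bb\Upsilon$ is proved identically. \hfill$\square$

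\end{document}
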